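# A von Neumann inequality with constant √N on N-connected circular domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsikalas proved a von Neumann type inequality with sharp constant $\sqrt2$ for a class of operators on an annulus. We extend it, for matrix-valued functions, to every domain bounded by $N$ disjoint circles. The best constant $c_N$ valid for all such domains satisfies $N\le c_N^2\le N+\min\{1,8/N\}$, and $c_N=\sqrt N$ exactly for all sufficiently large $N$. The constant is the multiplier constant of an explicit complete Pick kernel, and our lower bounds hold for every complete Pick kernel. In particular, no holomorphic map of an annulus into a ball has a better extension constant than $\sqrt2$.

## 1. Introduction

### The setting

A *circular domain with $N$ boundary circles* is the unit disc $\mathbb D$ with $N-1$ pairwise disjoint closed discs $\overline{D}(z_j,r_j)\subset\mathbb D$, $2\le j\le N$, removed. For such a domain $\Omega$ put
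$$\varphi_1(z)=z,\qquad \varphi_j(z)=\frac{r_j}{z-z_j}\quad(j\ge2),\qquad D_j=\{z\in\widehat{\mathbb C}:|\varphi_j(z)|<1\},$$
so that $\Omega=\bigcap_j D_j$. Define
$$E(z,w)=\prod_{j=1}^N\bigl(1-\varphi_j(z)\overline{\varphi_j(w)}\bigr),\qquad k=1/E .$$
Write $\varphi_J=\prod_{j\in J}\varphi_j$. Let $\mathcal F_\Omega$ be the class of Hilbert space operators $T$ with $\sigma(T)\subset\Omega$ and
$$E(T):=\sum_{J\subset\{1,\dots,N\}}(-1)^{|J|}\varphi_J(T)\varphi_J(T)^*\ge0 .$$
For the annulus $A_r=\{r<|z|<1\}$ this condition reads $TT^*+r^2T^{-1}(T^{-1})^*\le1+r^2$. Thus $\mathcal F_{A_r}$ is the class $\mathcal F_r$ of [T1].

For a matrix-valued function $F$, the multiplier norm $\|F\|_{\mathrm{Mult}(k)}$ is the least $c$ such that $(c^2I-F(z)F(w)^*)k(z,w)$ is a positive semidefinite kernel. Let $C(\Omega)$ be the supremum of $\|F\|_{\mathrm{Mult}(k)}$ over holomorphic matrix functions of all sizes with $\|F\|_\infty\le1$. Let
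$$c_N=\sup\{C(\Omega):\Omega\text{ has }N\text{ boundary circles}\}.$$

### What was known

The matrix form of von Neumann's inequality gives $c_1=1$. Tsikalas [T1] proved that
$$\sup_{T\in\mathcal F_r}\|f(T)\|=\|f\|_{\mathrm{Mult}(k)}\le\sqrt2\,\|f\|_\infty\qquad(f\in H^\infty(A_r)),$$
and that $\sqrt2$ is sharp. Bello and Yakubovich [BY] proved the upper bound for matrix functions. By Möbius invariance, $c_2=\sqrt2$.

The recent advances concern the larger class defined by $\|\varphi_j(T)\|\le1$ for all $j$.

- For $N=2$ its sharp constant is $2$. The scalar bound is due to Jin [J] and to Lorist and Schwenninger [LS]. Putinar and Tsikalas [PT] proved the matrix bound, using $c_2=\sqrt2$.
- For general $N$, Badea, Beckermann and Crouzeix [BBC] proved the matrix bound $N+N(N-1)/\sqrt3$. Tsikalas [T2] proved the scalar bound $N/2+\sqrt{N^2/4+N-1}$. See [CG] for extensions of the method of [LS] to other sets.

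No bound for this larger class that depends only on $N$ can be less than $N$. Indeed, let $\psi_j(z)=\varepsilon z/(1-jz)$ for $0\le j<N$, and let $T=S/\varepsilon$, where $S$ is the nilpotent $2\times2$ Jordan block. Then $\psi_j(T)=S$ for every $j$. So $f=\sum\psi_j$ has $\|f(T)\|=N$, while its supremum on $\bigcap\{|\psi_j|<1\}$ tends to $1$ as $\varepsilon\to0$.

On the function-theoretic side, Arcozzi, Rochberg and Sawyer [ARS], building on [APV], showed that the Hardy space of a smooth finitely connected domain has an equivalent complete Pick norm. Their constants depend on the domain.

### What is new

**Theorem A.** *For every circular domain $\Omega$ and every bounded holomorphic matrix function $F$ on $\Omega$,*
$$\sup_{T\in\mathcal F_\Omega}\|F(T)\|=\|F\|_{\mathrm{Mult}(k)}\le c_N\|F\|_\infty .$$
*The best constants $c_N$ satisfy the following.*

1. *$N\le c_N^2\le N+\min\{1,8/N\}$ for every $N$.*
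2. *There is an absolute constant $N_0$ such that $c_N=\sqrt N$ for every $N\ge N_0$.*

The lower bound does not depend on our choice of kernel. For a holomorphic map $\mathbf b$ from $\Omega$ into the unit ball $\mathbb B_m$, $1\le m\le\infty$, put
$$k_{\mathbf b}(z,w)=\frac1{1-\langle \mathbf b(z),\mathbf b(w)\rangle},\qquad \kappa(\mathbf b)=\sup\{\|f\|_{\mathrm{Mult}(k_{\mathbf b})}: f\text{ scalar},\ \|f\|_\infty\le1\}.$$
Let $\kappa(\Omega)$ be the infimum of $\kappa(\mathbf b)$ over all $m$ and $\mathbf b$.

**Theorem B.**

1. *$\kappa(\Omega)\ge\sqrt2$ whenever $N\ge2$. In particular $\kappa(A_r)=\sqrt2$ for every $r$.*
2. *For every $N$, the supremum of $\kappa(\Omega)$ over domains with $N$ boundary circles lies in $[\sqrt N,c_N]$.*

Part 1 strengthens the sharpness statement of [T1], which concerns one particular map $A_r\to\mathbb B_2$. The next result extends the extension theorem of [T1].

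**Corollary C.** *Let $G$ be a planar domain with $N$ boundary components, none of them a point. There is a proper holomorphic injection $\mathbf b:G\to\mathbb B_N$ with the following property. Every bounded holomorphic matrix function $F$ on $G$ equals $\Psi\circ\mathbf b$ for some Drury–Arveson multiplier $\Psi$ of norm at most $c_N\|F\|_\infty$. No constant less than $\sqrt N$ works for all such $G$, whatever maps and balls are used.*

For $3\le N<N_0$ we do not determine $c_N$ exactly. Our $N_0$ is effective but very large. For $N\ge3$, sharpness refers to the supremum over all domains with $N$ boundary circles, and is not claimed for each domain.

## 2. The kernel

Let $\mathbf H=H^2(\mathbb D^N)\subset L^2(\mathbb T^N)$ and $\varphi=(\varphi_1,\dots,\varphi_N):\Omega\to\mathbb D^N$. Let $e_w\in\mathbf H$ be the Szegő kernel at $\varphi(w)$, so that $\langle e_w,e_z\rangle=k(z,w)$. For a finite set $\Lambda\subset\Omega$, let $\mathcal K_\Lambda=\operatorname{span}\{e_w:w\in\Lambda\}$. Define $T_\Lambda$ on $\mathcal K_\Lambda$ by $T_\Lambda^*e_w=\bar we_w$.

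**Lemma 2.1.** $\displaystyle\sup_{T\in\mathcal F_\Omega}\|F(T)\|=\sup_\Lambda\|F(T_\Lambda)\|=\|F\|_{\mathrm{Mult}(k)}$.

*Proof.* We have $\|F(T_\Lambda)\|\le c$ if and only if $(c^2I-F(z)F(w)^*)k(z,w)$ is positive on $\Lambda$. This gives the second equality. Also $T_\Lambda\in\mathcal F_\Omega$, because $\langle E(T_\Lambda)e_w,e_z\rangle=E(z,w)k(z,w)=1$.

Conversely, suppose $\|F\|_{\mathrm{Mult}(k)}\le1$. Then $(I-F(z)F(w)^*)k(z,w)=\sum_nG_n(z)G_n(w)^*$, with holomorphic columns $G_n$ and locally uniform convergence. Multiply by $E$ and apply the hereditary functional calculus, as in [T1]. For $T\in\mathcal F_\Omega$ this gives
$$I-F(T)F(T)^*=\sum_nG_n(T)E(T)G_n(T)^*\ge0.\qquad\square$$

The next lemma is an instance of the known positivity of the exponential transform. We give a direct proof in the spirit of Gustafsson and Putinar [GP].

**Lemma 2.2.** *There are a proper rational injection $\mathbf b:\Omega\to\mathbb B_N$, vanishing at a point, and a zero-free holomorphic function $\delta$ such that $k(z,w)=\delta(z)\overline{\delta(w)}\,k_{\mathbf b}(z,w)$. In particular, $k$ and $k_{\mathbf b}$ have the same multiplier norms.*

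*Proof.* Fix $z_0\in\Omega$ and use the coordinate $\lambda=1/(z-z_0)$. The complements of the $D_j$ become disjoint closed discs $K_j=\overline D(\lambda_j,\rho_j)$. The map $\rho_j/(\lambda-\lambda_j)$ is $\varphi_j$ followed by an automorphism of $\mathbb D$. Hence, up to a factor $\delta(z)\overline{\delta(w)}$, the kernel $E$ equals $\prod_lE_l$, where
$$E_l(\lambda,\mu)=1-\frac{\rho_l^2}{(\lambda-\lambda_l)\overline{(\mu-\lambda_l)}}.$$
Put $d_{ii}=\rho_i$, and $d_{ij}=|\lambda_i-\lambda_j|$ for $i\ne j$. Partial fractions in $\lambda$ and $\bar\mu$ give
$$1-\prod_lE_l(\lambda,\mu)=\sum_{i,j}\frac{M_{ij}}{(\lambda-\lambda_i)\overline{(\mu-\lambda_j)}},\qquad M_{ij}=\frac{\rho_i^2\rho_j^2}{d_{ij}^2}\prod_{l\ne i,j}E_l(\lambda_i,\lambda_j).$$

To see that $M\ge0$, consider the Gram matrix
$$G_{ij}(R)=\frac1\pi\int_{\{|\zeta|<R\}\setminus\bigcup K_l}\frac{dA(\zeta)}{(\zeta-\lambda_i)\overline{(\zeta-\lambda_j)}} .$$
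The mean of the integrand over $|\zeta-\lambda_i|=t$ is $0$ for $t<|\lambda_i-\lambda_j|$, and is $t^{-2}$ for $t>|\lambda_i-\lambda_j|$. The same holds for circles about $\lambda_j$. So the normalized integral over $\{|\zeta|<R\}\setminus(K_i\cup K_j)$ is $\log(R^2/d_{ij}^2)+o(1)$ as $R\to\infty$. For $l\ne i,j$, expansion in powers of $\zeta-\lambda_l$ shows that the normalized integral over $K_l$ is $-\log E_l(\lambda_i,\lambda_j)$. Therefore
$$M_{ij}=\rho_i^2\rho_j^2\lim_{R\to\infty}R^{-2}e^{G_{ij}(R)},$$
and $M\ge0$ by the Schur product theorem.

Write $M_{ij}=\langle v_i,v_j\rangle$ with $v_i\in\mathbb C^N$, and put $\mathbf b=\sum_iv_i/(\lambda-\lambda_i)$. Then $k_{\mathbf b}=1/\prod_lE_l$ and $\mathbf b(z_0)=0$. Also $|\mathbf b|<1$ on $\Omega$ and $|\mathbf b|=1$ on $\partial\Omega$. The map is injective because the $e_w$ are linearly independent. $\square$

**Lemma 2.3.** *$C(\Omega)$ is the supremum of $\|f(T_\Lambda)\|$ over finite sets $\Lambda$ and holomorphic columns $f$ with $\|f\|_\infty\le1$.*

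*Proof.* Let $\mathcal H$ be the Hilbert space with the kernel $k_{\mathbf b}$ of Lemma 2.2. By Jury and Martin [JM, Theorem 1.1], every $X\in\mathcal H^n$ factors as $X=\Theta x$, where $\Theta$ is a contractive column multiplier, $x\in\mathcal H$, and $\|x\|\le\|X\|$. If $\|F\|_\infty\le1$, then $FX=(F\Theta)x$, and $F\Theta$ is a holomorphic column of supremum norm at most $1$. So columns suffice to compute $C(\Omega)$. Now apply Lemma 2.1. $\square$

## 3. A commutator identity and the bound N + 1

By Cauchy's formula, every $g\in H^\infty(\Omega)$ splits as
$$g=\sum_j g_{[j]}\circ\varphi_j,$$
where the maps $g\mapsto g_{[j]}\in H^\infty(\mathbb D)$ are linear and bounded. Their norms depend on $\Omega$. Put
$$\tilde g(\zeta)=\sum_jg_{[j]}(\zeta_j),\qquad\text{so that}\qquad\tilde g\circ\varphi=g .$$
Let $B_g$ be multiplication by $\tilde g$ on $\mathbf H$. Since $B_g^*e_w=\overline{g(w)}e_w$, we have $B_g^*|_{\mathcal K_\Lambda}=g(T_\Lambda)^*$. In particular $\|F(T_\Lambda)\|\le\|\tilde F\|_\infty$ for matrix functions $F$. Applying the bounded splitting to the scalar functions $\langle Fu,v\rangle$ shows that $C(\Omega)<\infty$.

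Let $g^{(j)}(\zeta)=g(\varphi_j^{-1}(\zeta_j))$ be the boundary function of $g$ on the $j$th circle, regarded as a function on $\mathbb T^N$. The function $\sum_{i\ne j}g_{[i]}\circ\varphi_i$ is holomorphic near the complement of $D_j$. Consequently
$$g^{(j)}-g_{[j]}(\zeta_j)\ \text{ is the complex conjugate of an }H^\infty\text{ function of }\zeta_j. \tag{3.1}$$

Let $P$ be the projection of $L^2(\mathbb T^N)$ onto $\mathbf H$. For $\xi\in\mathbf H$ put
$$T_u\xi=P(u\xi),\qquad H_{g,j}\,\xi=(I-P)\bigl(\overline{g^{(j)}}\xi\bigr).$$
Toeplitz operators whose symbols depend on different variables commute.

**Lemma 3.1.** *Let $g,h\in H^\infty(\Omega)$, and let $u\in L^\infty$ depend only on $\zeta_j$. Then*
$$T_uB_g-B_gT_u=T_{g^{(j)}u}-T_{g^{(j)}}T_u, \tag{3.2}$$
$$B_h^*B_g-B_gB_h^*=\sum_jH_{g,j}^*H_{h,j}. \tag{3.3}$$

*Proof.* The operator $T_u$ commutes with multiplication by $g_{[i]}(\zeta_i)$ for $i\ne j$. So the left side of (3.2) is $T_{vu}-T_vT_u$ with $v=g_{[j]}(\zeta_j)$. This expression is unchanged if a conjugate-analytic function is added to $v$, or an analytic function is added to $u$. Hence (3.1) gives (3.2).

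Next take $u=\overline{h_{[j]}(\zeta_j)}$ in (3.2). By (3.1), we may replace $u$ by $\overline{h^{(j)}}$ on the right side, which then equals $H_{g,j}^*H_{h,j}$. Summing over $j$ gives (3.3). $\square$

The right sides of these identities involve only the boundary values of $g$ and $h$. This is why the geometry of $\Omega$ does not enter the estimates below.

### Notation for Sections 3–5

Write $C=C(\Omega)$. Fix $\Lambda$, put $\mathcal K=\mathcal K_\Lambda$, and fix a column $f=(f_1,\dots,f_d)^t$ with $\|f\|_\infty\le1$ and $\gamma:=\|f(T_\Lambda)\|>0$.

For a word $\alpha=a_1\cdots a_n$ in the letters $1,\dots,d$, put $|\alpha|=n$ and $f_\alpha=f_{a_1}\cdots f_{a_n}$. Write
$$A_\alpha=f_\alpha(T_\Lambda),\qquad B_\alpha=B_{f_\alpha},\qquad T_{\alpha,j}=T_{f_\alpha^{(j)}},\qquad H_{\alpha,j}=H_{f_\alpha,j}.$$
Then $A_\alpha$ is the compression of $B_\alpha$ to $\mathcal K$, and $A_{\alpha\beta}=A_\alpha A_\beta$. In general $B_{\alpha\beta}\ne B_\alpha B_\beta$.

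Finite families of vectors carry the $\ell^2$ norm. Since $\sum_{|\alpha|=n}|f_\alpha|^2\le1$, for fixed $j$ and $n$ each of the families $(T_{\alpha,j})$, $(T_{\alpha,j}^*)$, $(H_{\alpha,j})$, $(H^*_{\alpha,j})$ is contractive both as a row and as a column. We use this without further comment. For example, (3.3) gives
$$\sum_a\|B_a\xi\|^2\le\sum_a\|B_a^*\xi\|^2+N\|\xi\|^2\qquad(\xi\in\mathbf H). \tag{3.4}$$

Choose a unit vector $x\in\mathcal K$ with $\sum_aA_a^*A_ax=\gamma^2x$. Define
$$x_\alpha=A_\alpha^*x=B_\alpha^*x,\qquad s_n^2=\sum_{|\alpha|=n}\|x_\alpha\|^2,\qquad s=s_1,$$
$$p_a=B_ax-A_ax\in\mathcal K^\perp,\qquad p^2=\sum_a\|p_a\|^2,$$
$$\tau_j^2=1-\sum_a\|H_{a,j}x\|^2=\sum_a\|T_{a,j}^*x\|^2+\int_{\mathbb T^N}(1-|f^{(j)}|^2)|x|^2,\qquad\tau^2=\sum_j\tau_j^2 .$$
Since $\sum_a\|B_ax\|^2=\gamma^2+p^2$, identity (3.3) gives
$$\gamma^2+p^2+\tau^2=N+s^2. \tag{3.5}$$
We also have
$$s_n\le C/\gamma,\qquad s_{n+l}\le Cs_n\qquad(n,l\ge1). \tag{3.6}$$
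For the first bound, write $x_\beta=\gamma^{-2}\sum_aA_{a\beta}^*A_ax$. The matrix $(f_af_\beta)_{a,|\beta|=n}$ has supremum norm at most $1$, and $\|(A_ax)_a\|=\gamma$. For the second bound, apply the definition of $C$ to the row $(f_\alpha)_{|\alpha|=l}$.

By (3.5) and (3.6), $\gamma^4\le N\gamma^2+C^2$. Taking the supremum over $f$ and $\Lambda$ and using Lemma 2.3, we obtain
$$C^2\le N+1. \tag{3.7}$$

This self-improving step is modelled on Ransford and Schwenninger [RS]. The use of higher adjoint iterates of $x$ below was suggested by [LS].

## 4. The bound N + 8/N

By (3.5), it remains to control $s$. Fix $n\ge1$, and let $\beta,\beta'$ run over words of length $n$. Put
$$X_{n,j}=\sum_\beta\langle x_\beta,T_{\beta,j}^*x\rangle,\qquad Y_{n,j}=\sum_{a,\beta}\langle T_{a,j}^*x_\beta,T_{a\beta,j}^*x\rangle .$$

**Lemma 4.1.**
$$\gamma^2s_n^2\le s_{n+1}^2+p\sqrt{s_{2n+1}^2+Ns_n^2}+\sqrt N\,\tau s_n+\Bigl|\sum_jX_{n,j}\Bigr|+\Bigl|\sum_jY_{n,j}\Bigr| .$$

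*Proof.* The eigenvector equation and $A_ax\in\mathcal K$ give
$$\gamma^2s_n^2=\sum_{a,\beta}\langle A_{a\beta}x_\beta,A_ax\rangle=\sum_{a,\beta}\langle B_{a\beta}x_\beta,B_ax\rangle-\sum_a\Bigl\langle\sum_\beta B_{a\beta}x_\beta,p_a\Bigr\rangle. \tag{4.1}$$
By (3.3) and Cauchy–Schwarz,
$$\sum_a\Bigl\|\sum_\beta B_{a\beta}x_\beta\Bigr\|^2=s_{2n+1}^2+\sum_j\sum_{a,\beta,\beta'}\langle H_{a\beta',j}x_\beta,H_{a\beta,j}x_{\beta'}\rangle\le s_{2n+1}^2+Ns_n^2 .$$
This bounds the last sum in (4.1).

By (3.3) again,
$$\sum_{a,\beta}\langle B_{a\beta}x_\beta,B_ax\rangle=s_{n+1}^2+\sum_j\sum_{a,\beta}\langle H_{a,j}x_\beta,H_{a\beta,j}x\rangle .$$
The definition of the Hankel operators gives
$$\sum_{a,\beta}\langle H_{a,j}x_\beta,H_{a\beta,j}x\rangle=X_{n,j}-Y_{n,j}-\Bigl\langle\sum_\beta f_\beta^{(j)}x_\beta,\ (1-|f^{(j)}|^2)x\Bigr\rangle .$$
The last term has modulus at most $s_n\tau_j$, and $\sum_j\tau_j\le\sqrt N\tau$. $\square$

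**Proposition 4.2.** $C^2\le N+8/N$.

*Proof.* By (3.7) we may assume $N\ge9$ and $\gamma^2>N$. Then $\theta=C/\gamma$ satisfies $\theta^2\le10/9$, and $\tau\le s\le\theta$.

We use Lemma 4.1 with $n=1$. First, $|\sum_jX_{1,j}|\le\sqrt N\tau s$. Next,
$$Y_{1,j}=\langle(x_b)_b,w_j\rangle,\qquad\text{where}\quad w_j=\Bigl(\sum_aT_{a,j}T_{ab,j}^*x\Bigr)_b .$$
We have $\|w_j\|\le1$. For $i\ne j$, commuting operators in different variables gives
$$|\langle w_i,w_j\rangle|=\Bigl|\sum_{a,b,c}\langle T_{ab,i}^*T_{c,j}^*x,\ T_{cb,j}^*T_{a,i}^*x\rangle\Bigr|\le\tau_i\tau_j .$$
Since $\tau\le4/3$, it follows that
$$\Bigl\|\sum_jw_j\Bigr\|\le\sqrt{N(1+\tau^2)}\le\sqrt N\,(1+\tau/2).$$
Put $\sigma=\sqrt N s$. Lemma 4.1 and (3.6) now yield
$$\sigma^2\le\theta^2+\sigma+\tfrac52\sigma\tau+p\sqrt{\theta^2+\sigma^2}\le\theta^2+\sigma+\frac N2(\tau^2+p^2)+\frac{\frac{29}4\sigma^2+\theta^2}{2N}.$$
By (3.5), $N(\tau^2+p^2)=\sigma^2-N(\gamma^2-N)$. Therefore
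$$N(\gamma^2-N)\le\Bigl(2+\frac1N\Bigr)\theta^2+2\sigma-\Bigl(1-\frac{29}{4N}\Bigr)\sigma^2\le\frac{190}{81}+\frac{36}7<8 .$$
Lemma 2.3 finishes the proof. $\square$

## 5. The sharp bound for large N

In this section $\lesssim$ denotes an inequality up to an absolute constant, independent of $N,\Omega,\Lambda,f$ and $d$.

Suppose that $\gamma^2>N$. We show that $N\lesssim1$. By Lemma 2.3, this proves $C^2\le N$ for all $N\ge N_0$.

By (3.5) and (3.7),
$$p^2+\tau^2<s^2,\qquad C^2\le2N. \tag{5.1}$$
In particular $s>0$. Since $s$ may be arbitrarily small, we need bounds for the error terms in Lemma 4.1 that are proportional to $s\,s_n$. Let $\chi=(\sum_a|\tilde f_a|^2)^{1/2}$, a function on $\mathbb T^N$.

### Step 1. Moments

We claim that
$$\|\chi^qv\|\lesssim N^{q/2}\|v\|\qquad(v\in\mathcal K,\ q=0,1,2). \tag{5.2}$$
Since $\sum_a\|A_a^*v\|^2\le2N\|v\|^2$, inequality (3.4) gives $\|\chi v\|^2\le3N\|v\|^2$. Applying (3.4) to each $B_bv$ gives
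$$\|\chi^2v\|^2\le\sum_{a,b}\|B_a^*B_bv\|^2+N\|\chi v\|^2 .$$
By (3.3),
$$B_a^*B_bv=B_bA_a^*v+\sum_jH_{b,j}^*H_{a,j}v .$$
By the case $q=1$, the family $(B_bA_a^*v)_{a,b}$ has norm at most $\sqrt6N\|v\|$. For each $j$, the family $(H_{b,j}^*H_{a,j}v)_{a,b}$ has norm at most $\|v\|$. This proves (5.2).

### Step 2. Reducing the length of a word

For a family $u=(u_\alpha)_{|\alpha|=n}$ in $\mathbf H$, put
$$L_{n,j}(u)=\sum_{|\alpha|=n}\langle u_\alpha,T_{\alpha,j}^*x\rangle.$$
We claim that, for $n\ge0$,
$$|L_{n+1,j}(u)|\le\tau_j\|\chi^nu\|+2s\sum_{q=0}^{n-1}\|\chi^qu\|. \tag{5.3}$$
The case $n=0$ follows from the definition of $\tau_j$. For $n\ge1$, identity (3.2) gives
$$T_{a\beta,j}=T_{a,j}T_{\beta,j}-B_aT_{\beta,j}+T_{\beta,j}B_a .$$
Hence
$$L_{n+1,j}(u)=\sum_a\Bigl\langle\sum_\beta T_{\beta,j}u_{a\beta},\ T_{a,j}^*x-x_a\Bigr\rangle+L_{n,j}(u'),\qquad u'_\beta=\sum_aB_au_{a\beta}.$$
The first term has modulus at most $(\tau_j+s)\|u\|\le2s\|u\|$. Also $|u'|\le\chi|u|$ pointwise on $\mathbb T^N$. So (5.3) follows by induction.

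Since $X_{n,j}=L_{n,j}((x_\beta)_\beta)$, estimates (5.1)–(5.3) give
$$\sum_j|X_{n,j}|\lesssim N^{n/2}s\,s_n\qquad(n=1,2). \tag{5.4}$$

### Step 3. Localization

The operators $Q_j=\sum_aT_{a,j}T_{a,j}^*$ are commuting positive contractions, and $\langle Q_jx,x\rangle\le\tau_j^2$.

Let $\ell=\lceil N^{1/3}\rceil$. Divide $\{1,\dots,N\}$ into $\lceil N/\ell\rceil$ blocks of at most $\ell$ consecutive integers. Let $\Pi_j$ be the product of the operators $I-Q_i$ over those $i<j$ in the block of $j$. Define $W_j:\mathbf H\to\mathbf H^d$ by
$$W_j\xi=(T_{a,j}^*\Pi_j\xi)_a .$$

We have $(I-\Pi_j)^2\le I-\Pi_j\le\sum_iQ_i$, where $i$ runs over the block of $j$. Therefore
$$\sum_j\|(I-\Pi_j)x\|^2\le\ell\tau^2. \tag{5.5}$$
Also $W_j^*W_j=Q_j\Pi_j^2\le Q_j\Pi_j$. The sum of the operators $Q_j\Pi_j$ over one block telescopes and is at most $I$. Therefore
$$\sum_j\|W_j\xi\|^2\lesssim N^{2/3}\|\xi\|^2\qquad(\xi\in\mathbf H). \tag{5.6}$$

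We need the following weighted version:
$$\sum_j\|\chi^qW_jv\|^2\lesssim N^{q+2/3}\|v\|^2\qquad(v\in\mathcal K,\ q=0,1,2). \tag{5.7}$$

For a matrix $W$ of operators on $\mathbf H$, define $\partial_aW=WB_a-B_aW$ entrywise. Let $[W]_1$ and $[W]_2$ be the norms of the columns $(\partial_aW)_a$ and $(\partial_a\partial_bW)_{a,b}$. For contractions $W$ and $W'$, the Leibniz rule gives
$$[WW']_1\le[W]_1+[W']_1,\qquad[WW']_2\le[W]_2+2[W]_1[W']_1+[W']_2 .$$
If $u$ is a contractive matrix symbol depending only on $\zeta_i$, then (3.2) gives
$$(\partial_aT_u)_a=T_{f^{(i)}\otimes u}-T_{f^{(i)}\otimes I}\,T_u .$$
All the symbols on the right are contractive and depend only on $\zeta_i$. Hence $[T_u]_1\le2$, and then $[T_u]_2\le6$.

Each $Q_i$ is a product of two such Toeplitz operators. So $[I-Q_i]_1\le4$ and $[I-Q_i]_2\le20$. Thus $W_j$ is a product of at most $\ell$ contractions obeying these bounds, and
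$$[W_j]_1\le4\ell,\qquad[W_j]_2\le20\ell^2 .$$
Now use the identities
$$B_aW_jv=W_jB_av-(\partial_aW_j)v,$$
$$B_aB_bW_jv=W_jB_aB_bv-(\partial_aW_j)B_bv-(\partial_bW_j)B_av+(\partial_a\partial_bW_j)v .$$
Together with (5.2) and (5.6), they give
$$\sum_j\|\chi W_jv\|^2\lesssim(N^{5/3}+N\ell^2)\|v\|^2,$$
$$\sum_j\|\chi^2W_jv\|^2\lesssim(N^{8/3}+N^2\ell^2+N\ell^4)\|v\|^2 .$$
Since $\ell\lesssim N^{1/3}$, this proves (5.7).

### Step 4. Conclusion

Let $n\in\{1,2\}$ and put $u^j_{a\beta}=T_{a,j}^*\Pi_jx_\beta$ for $|\beta|=n$. The operator $\Pi_j$ is self-adjoint and does not involve the variable $\zeta_j$. Hence
$$Y_{n,j}=L_{n+1,j}(u^j)+\sum_{a,\beta}\langle T_{a,j}^*x_\beta,\ T_{a\beta,j}^*(I-\Pi_j)x\rangle .$$
The last sum has modulus at most $s_n\|(I-\Pi_j)x\|$. By (5.7),
$$\sum_j\|\chi^qu^j\|^2\lesssim N^{q+2/3}s_n^2 \qquad(q=0,1,2).$$
Sum over $j$, using (5.3), (5.5), $\tau\le s$ and Cauchy–Schwarz. The result is
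$$\sum_j|Y_{n,j}|\lesssim\bigl(N^{n/2+1/3}+\sqrt{N\ell}\,\bigr)s\,s_n\lesssim N^{n/2+1/3}s\,s_n .$$

Insert this and (5.4) into Lemma 4.1. Since $p,\tau\le s$ and $s_{2n+1}^2\le2Ns_n^2$, we obtain
$$Ns_n^2\lesssim s_{n+1}^2+N^{n/2+1/3}s\,s_n\qquad(n=1,2).$$
By (3.6), $s_3^2\le2Ns^2$. So the case $n=2$ gives $s_2\lesssim N^{1/3}s$. The case $n=1$ then gives
$$Ns^2\lesssim(N^{2/3}+N^{5/6})\,s^2 .$$
As $s>0$, we conclude that $N\lesssim1$. This proves all the upper bounds in Theorem A. $\square$

## 6. Lower bounds for every complete Pick kernel

**Lemma 6.1.** *Let $\mathbf b:\Omega\to\mathbb B_m$ be holomorphic, and let $f=(f_1,\dots,f_d)^t$ satisfy $\|f\|_{\mathrm{Mult}(k_{\mathbf b})}\le1$. Then there are single-valued holomorphic functions $h_a$ on $\Omega$ with*
$$|f_a|^2\le\operatorname{Re}h_a,\qquad\sum_a\operatorname{Re}h_a\le1 .$$

*Proof.* We begin with the standard lurking isometry argument (see [AM]). Factor
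$$(I-f(z)f(w)^*)k_{\mathbf b}(z,w)=\Gamma(z)\Gamma(w)^*,\qquad\Gamma(z):\mathcal X\to\mathbb C^d,$$
where $\mathcal X$ is a Hilbert space. Define $Z(z):\mathcal X^m\to\mathcal X$ by $Z(z)\eta=\sum_i\mathbf b_i(z)\eta_i$. Then
$$\Gamma(z)Z(z)Z(w)^*\Gamma(w)^*+I=\Gamma(z)\Gamma(w)^*+f(z)f(w)^* .$$
So there is a constant contraction
$$U=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}:\mathcal X\oplus\mathbb C\to\mathcal X^m\oplus\mathbb C^d
\qquad\text{with}\qquad[\,\Gamma Z\ \ I\,]\,U=[\,\Gamma\ \ f\,].$$
Put $\xi=(I-Z\mathsf A)^{-1}Z\mathsf B$ and $\eta=\mathsf A\xi+\mathsf B$. These functions are holomorphic on $\Omega$, and they satisfy $\xi=Z\eta$ and $f=\mathsf C\xi+\mathsf D$. Thus $U(\xi,1)=(\eta,f)$.

Let $\mathsf A_i,\mathsf B_i,\mathsf C_a,\mathsf D_a$ denote the components of the four blocks, and let $\Phi(G)=\sum_i\mathsf A_i^*G\mathsf A_i$. Since $\mathsf C^*\mathsf C\le I-\Phi(I)$, the series
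$$G_a=\sum_{n\ge0}\Phi^n(\mathsf C_a^*\mathsf C_a)$$
converge strongly. They satisfy $\sum_aG_a\le I$ and $G_a=\mathsf C_a^*\mathsf C_a+\Phi(G_a)$.

For any operator $G\ge0$ on $\mathcal X$, Cauchy–Schwarz and $|\mathbf b|<1$ give
$$\Delta(G):=\sum_i\langle G\eta_i,\eta_i\rangle-\langle G\xi,\xi\rangle\ge0 .$$
In $|f_a|^2+\Delta(G_a)$ the terms quadratic in $\xi$ cancel. What remains is the real part of the holomorphic function
$$h_a=|\mathsf D_a|^2+\sum_i\langle G_a\mathsf B_i,\mathsf B_i\rangle+2\overline{\mathsf D_a}\,\mathsf C_a\xi+2\sum_i\langle G_a\mathsf A_i\xi,\mathsf B_i\rangle .$$
Hence $\operatorname{Re}h_a\ge|f_a|^2$. Finally,
$$\sum_a\operatorname{Re}h_a\le|f|^2+\Delta(I)=|f|^2+\|\eta\|^2-\|\xi\|^2\le1.\qquad\square$$

**Proof of Theorem B.** Lemma 2.2 gives $\kappa(\Omega)\le C(\Omega)$. This proves the upper bound in part 2 and, with [T1], that $\kappa(A_r)\le\sqrt2$. The lower bound for $N=1$ is trivial, so let $N\ge2$.

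Suppose $\kappa(\mathbf b)^2<M$. On $\partial D_i$ we have $|\varphi_j|<1$ for $j\ne i$. By the maximum principle, $\sup_\Omega\sum_j|\varphi_j|^n\to1$ as $n\to\infty$. For $y$ in the Hilbert space of $k_{\mathbf b}$, averaging over signs gives
$$\sum_j\|\varphi_j^ny\|^2=\operatorname*{Ave}_{\pm}\Bigl\|\sum_j\pm\varphi_j^ny\Bigr\|^2\le M\|y\|^2$$
for all large $n$, uniformly in $y$. Apply Lemma 6.1 to the column $(\varphi_j^n/\sqrt M)_j$. We obtain holomorphic functions $h_1,\dots,h_N$ on $\Omega$ with
$$\operatorname{Re}h_j\ge0,\qquad\liminf_{z\to\partial D_j}\operatorname{Re}h_j(z)\ge1,\qquad\sum_j\operatorname{Re}h_j\le M. \tag{6.1}$$

*Part 1.* Let $u$ be harmonic in $\Omega$, equal to $1$ on $\partial D_1$ and to $0$ on the other circles. On a regular level set $\{u=t\}$, suitably oriented, the holomorphic form $-2i\,u_z\,dz$ equals the positive measure $|\nabla u|\,|dz|$. By Cauchy's theorem, for holomorphic $h$ the average
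$$\omega(h)=\int_{u=t}h\,|\nabla u|\,|dz|\Big/\int_{u=t}|\nabla u|\,|dz|$$
does not depend on $t$.

Letting $t\to1$ gives $\operatorname{Re}\omega(h_1)\ge1$. Letting $t\to0$ gives $\operatorname{Re}\omega(h_2+\dots+h_N)\ge1$. By (6.1), $M\ge2$.

*Part 2.* For small $\varepsilon>0$ consider
$$\Omega_\varepsilon=\{|z|<1/\varepsilon\}\setminus\bigcup_{j=2}^N\overline D(j,\varepsilon).$$
This is a dilate of a circular domain, and dilation does not change $\kappa$. Suppose that $\kappa(\Omega_\varepsilon)^2<M$ for all small $\varepsilon$, and choose functions $h_j^\varepsilon$ as in (6.1).

Along a subsequence $\varepsilon\to0$, each $\operatorname{Re}h_j^\varepsilon$ converges locally uniformly to a bounded harmonic function on $\mathbb C\setminus\{2,\dots,N\}$. Such a function is a constant $m_j$, and $\sum_jm_j\le M$.

For $j\ge2$, the mean of $h_j^\varepsilon$ over $|z-j|=t$ does not depend on $t\in(\varepsilon,1/2]$. Letting $t\downarrow\varepsilon$ shows that its real part is at least $1$. Taking $t=1/2$ and passing to the limit gives $m_j\ge1$. The circles $|z|=t$ with $N+1\le t<1/\varepsilon$ give $m_1\ge1$ in the same way. Hence $M\ge N$. $\square$

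Theorem B gives $c_N\ge\sqrt N$, even for scalar functions. This completes the proof of Theorem A.

**Proof of Corollary C.** By Koebe's theorem, $G$ is conformally equivalent to a circular domain. Take $\mathbf b$ from Lemma 2.2. By the complete Pick property of the Drury–Arveson space [AM], $\|F\|_{\mathrm{Mult}(k_{\mathbf b})}$ is the least norm of a Drury–Arveson multiplier $\Psi$ with $\Psi\circ\mathbf b=F$. The same is true for any other map into a ball. The two assertions now follow from Theorems A and B. $\square$
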